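\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Singularity of harmonic measure: an elementary proof]{An elementary proof of the singularity of harmonic measure for cocompact Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of B\'enard and Kosenko--Tiozzo that finitely supported random walks on cocompact Fuchsian groups have singular hitting measure. Solving a finite linear system gives a boundary function whose harmonic extension vanishes on a half-plane. If the hitting measure were not singular, magnifying it at a single point would show that all moments of this function are zero.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to prove the following theorem by elementary means.

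\begin{theorem}\label{main}
Let $\mu$ be a probability measure with finite support on a cocompact Fuchsian group $\Gamma<\mathrm{PSL}_2(\mathbb{R})$, and suppose that the support generates $\Gamma$ as a group. Then the hitting measure $\nu$ of the $\mu$-random walk and the Lebesgue measure on $\partial\mathbb{H}$ are mutually singular.
\end{theorem}

This contains \cite[Theorem 1]{KT26}, where the support is required to generate $\Gamma$ as a semigroup. The measure $\mu$ need not be symmetric, and $\Gamma$ may have torsion. We take for granted only the convergence of the walk, which is needed to define $\nu$, together with textbook facts on Fuchsian groups, Lebesgue's differentiation theorem and the Weierstrass approximation theorem.

\subsection*{History}
Furstenberg \cite{Fur71} showed that lattices carry random walks, of infinite support, with absolutely continuous hitting measure. The conjecture that finite support forces singularity is recorded in Deroin--Kleptsyn--Navas \cite{DKN} and Kaimanovich--Le Prince \cite{KLP}. It fails for non-discrete groups, by B\'ar\'any--Pollicott--Simon \cite{BPS} and Bourgain \cite{Bou}. The case of lattices with cusps goes back to Guivarc'h--Le Jan \cite{GLJ}, and cocompact examples with symmetric fundamental polygons were treated in \cite{CLP,Kos,KT22}.

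The general cocompact case was settled in September 2026, independently by B\'enard \cite{Ben} and by Kosenko--Tiozzo \cite{KT26}. B\'enard compares limit laws for the winding of geodesics on finite covers, and reaches a contradiction through the Chern class of a bundle of twisted cohomology spaces. Kosenko and Tiozzo compare the Na\"im and Liouville currents. Their proof uses the identification of the Martin boundary, a rigidity theorem for the Green metric, ergodicity of the geodesic flow, the inverse of a restricted Green operator, and the structure of shift-invariant subspaces of $L^2(\mathbb{R})$. Bogachev \cite{Bog} extended their method to many lattices in higher dimension.

The present argument is closest to \cite{KT26}. From there we take the strip around the axis of a loxodromic element, and the plan of testing the kernel $(x-\zeta)^{-2}$ against a function annihilated by the hitting measures of all points of the strip. The use of moments to prove injectivity of this kernel appears in \cite[Section 5]{Bog}. Magnifying at a point of differentiability and returning by the group action is a classical device in Mostow rigidity; see Tukia \cite{Tuk}. What is new here is the choice of a \emph{periodic} test function, and the use of magnification to obtain the kernel directly from $\nu$. These two changes remove all five of the tools listed above for \cite{KT26}.

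\subsection*{Idea of the proof}
Suppose that the axis of a loxodromic element $h\in\Gamma$ is the unit semicircle. There are three steps.
\begin{enumerate}
\item Modulo $h$, a strip around the axis contains finitely many orbit points. So some nonzero $h$-invariant function $\varphi$ on $(-1,1)$ has a harmonic extension $u_\varphi$ which vanishes on the strip. The walk cannot jump over the strip, so $u_\varphi$ vanishes everywhere outside the semicircle.
\item If $\nu$ is not singular, then near some point it looks like Lebesgue measure. Hence suitable translates of $\nu$, renormalized, converge to $(x-\zeta)^{-2}\,dx$, for a dense set of points $\zeta$.
\item By (1) and (2), $\int\varphi(x)(x-\zeta)^{-2}\,dx=0$ for $|\zeta|>1$. Expanding in $1/\zeta$ gives $\varphi=0$, a contradiction.
\end{enumerate}

\subsection*{AI disclosure}
This note, including its proof, was produced by Claude, an AI system. It has not been refereed.

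\section{Harmonic functions}

We work in the upper half-plane $\mathbb{H}$, with boundary $\mathbb{R}\cup\{\infty\}$, hyperbolic distance $d$ and base point $o=i$. Three standard properties of a cocompact Fuchsian group will be used (see e.g.\ \cite{Kat}): it contains a loxodromic element, its orbits in $\partial\mathbb{H}$ are dense, and $\Gamma\backslash\mathrm{PSL}_2(\mathbb{R})$ is compact.

Let $s_1,s_2,\dots$ be independent with law $\mu$, and put $w_0:=e$ and $w_n:=s_1\cdots s_n$. Since the support of $\mu$ generates a non-elementary group, $w_no$ converges almost surely to a point $w_\infty\in\partial\mathbb{H}$ (\cite{Fur63}, \cite[Section 7]{Kai}). By definition, $\nu$ is the law of $w_\infty$. The \emph{harmonic extension} of a bounded Borel function $\varphi:\partial\mathbb{H}\to\mathbb{R}$ is
$$u_\varphi(g):=\mathbb{E}\,\varphi(gw_\infty)=\int\varphi\ d(g_*\nu),\qquad g\in\Gamma.$$

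Fix a loxodromic $h\in\Gamma$, with translation length $\tau>0$. M\"obius maps preserve the Lebesgue measure class, so after a conjugation we may assume that $h$ fixes $-1$ and $1$. Its axis is then $\gamma:=\{z\in\mathbb{H}:|z|=1\}$, which contains $o$. Let $I:=(-1,1)$, and let $\mathcal{C}$ be the space of bounded real functions on $\partial\mathbb{H}$ which are continuous on $I$ and zero outside $I$.

\begin{lemma}\label{vanishing}
There is a nonzero $\varphi\in\mathcal{C}$ such that $u_\varphi(g)=0$ for every $g\in\Gamma$ with $|go|>1$.
\end{lemma}

\begin{proof}
Set
$$L:=\max_{s\in\operatorname{supp}\mu}d(o,so),\qquad A:=\{g\in\Gamma : d(go,\gamma)\le L\}.$$
Multiplying on the left by a power of $h$ moves any element of $A$ into the set $\{g\in\Gamma: d(o,go)\le L+\tau\}$, which is finite because $\Gamma$ is discrete. Thus $A$ is a finite union of cosets $\langle h\rangle b_1,\dots,\langle h\rangle b_N$.

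The functions $\varphi\in\mathcal{C}$ with $\varphi\circ h=\varphi$ are the continuous functions on the circle $I/\langle h\rangle$, so they form a space of infinite dimension. Hence this space contains a nonzero solution $\varphi$ of the $N$ linear equations
$$u_\varphi(b_1)=\dots=u_\varphi(b_N)=0.$$
Since $\varphi\circ h=\varphi$, we have $u_\varphi(hg)=u_\varphi(g)$ for all $g$. Therefore $u_\varphi=0$ on $A$.

Now let $|go|>1$, and let $T:=\inf\{n\ge0: gw_n\in A\}$. Consecutive points of the path $(gw_no)$ are at distance at most $L$. So if $T=\infty$, the path never crosses $\gamma$; its limit $gw_\infty$ is then outside $I$, and $\varphi(gw_\infty)=0$. On the other hand, $w_n$ and the event $\{T=n\}$ are determined by $s_1,\dots,s_n$, while $w_n^{-1}w_\infty$ is independent of these and has law $\nu$. Consequently
$$u_\varphi(g)=\sum_{n\ge0}\mathbb{E}\big[\mathbf{1}_{\{T=n\}}\,\varphi(gw_\infty)\big]=\sum_{n\ge0}\mathbb{E}\big[\mathbf{1}_{\{T=n\}}\,u_\varphi(gw_n)\big]=0,$$
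because $gw_n\in A$ when $T=n$.
\end{proof}

\section{Magnification and moments}

Let $f(x):=\nu((-\infty,x])$. By Lebesgue's differentiation theorem \cite[Chapter 7]{Rud}, $f$ has a finite derivative almost everywhere, and $f'$ is the density of the absolutely continuous part of $\nu$. So if $\nu$ is not singular, the hypothesis of the next lemma holds.

\begin{lemma}\label{magnify}
Suppose that at some $\xi\in\mathbb{R}$ the derivative $\rho:=f'(\xi)$ exists and $0<\rho<\infty$. Then for every $\zeta$ in a dense subset $Z$ of $\mathbb{R}\setminus[-1,1]$ there are $g_n\in\Gamma$ and $c_n>0$ such that $g_no\to\zeta$ and
\begin{equation}\label{limit}
c_n\,u_\varphi(g_n)\longrightarrow\int_I\frac{\varphi(x)}{(x-\zeta)^2}\,dx\qquad\text{for all }\varphi\in\mathcal{C}.
\end{equation}
\end{lemma}

\begin{proof}
Take positive numbers $r_n\to0$, and define $a_n\in\mathrm{PSL}_2(\mathbb{R})$ by $a_n(z):=\xi+r_nz$. By compactness of $\Gamma\backslash\mathrm{PSL}_2(\mathbb{R})$, after passing to a subsequence there are $g_n\in\Gamma$ with
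$$k_n:=g_na_n\longrightarrow k\in\mathrm{PSL}_2(\mathbb{R}).$$
Let $Z$ be the intersection of the orbit $\Gamma k(\infty)$ with $\mathbb{R}\setminus[-1,1]$. It is dense in the latter set. Fix $\zeta\in Z$. Multiplying all the $g_n$ on the left by one element of $\Gamma$, we may assume that $k(\infty)=\zeta$. As $a_n^{-1}o=(i-\xi)/r_n$ tends to $\infty$ in the Riemann sphere,
$$g_no=k_n(a_n^{-1}o)\longrightarrow k(\infty)=\zeta.$$

The map $k^{-1}$ has its pole at $\zeta$, so its derivative is $\beta(x-\zeta)^{-2}$ for some $\beta>0$. For large $n$ the pole of $k_n^{-1}$ also lies outside $[-1,1]$, so $k_n^{-1}$ is finite and increasing there. Let $-1\le p<q\le1$. Since $g_n^{-1}=a_nk_n^{-1}$,
$$(g_n)_*\nu\big((p,q]\big)=f\big(\xi+r_nk_n^{-1}(q)\big)-f\big(\xi+r_nk_n^{-1}(p)\big).$$
Put $c_n:=(\rho\beta r_n)^{-1}$. Differentiability of $f$ at $\xi$ gives
$$c_n\,(g_n)_*\nu\big((p,q]\big)\longrightarrow\frac{k^{-1}(q)-k^{-1}(p)}{\beta}=\int_p^q\frac{dx}{(x-\zeta)^2}.$$
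Thus \eqref{limit} holds for step functions, meaning finite linear combinations of indicators of such intervals $(p,q]$. Any $\varphi\in\mathcal{C}$ is Riemann integrable on $[-1,1]$, so it lies between two step functions whose integrals are arbitrarily close. Since the measures are positive and $(x-\zeta)^{-2}$ is bounded on $[-1,1]$, \eqref{limit} holds for $\varphi$ too.
\end{proof}

\subsection*{Proof of the main theorem}
Suppose that $\nu$ is not singular, so that Lemma~\ref{magnify} applies. Let $\varphi$ be given by Lemma~\ref{vanishing}, and for $|\zeta|>1$ set
$$F(\zeta):=\int_I\frac{\varphi(x)}{(x-\zeta)^2}\,dx=\sum_{m\ge0}\frac{m+1}{\zeta^{m+2}}\int_I x^m\varphi(x)\,dx.$$
Let $\zeta\in Z$, with $g_n$ as in Lemma~\ref{magnify}. Since $g_no\to\zeta$, for large $n$ we have $|g_no|>1$, and hence $u_\varphi(g_n)=0$. By \eqref{limit}, $F(\zeta)=0$.

So $F$ is a convergent power series in $1/\zeta$ which vanishes on a dense subset of $\mathbb{R}\setminus[-1,1]$. All its coefficients are therefore zero:
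$$\int_I x^m\varphi(x)\,dx=0\qquad\text{for all }m\ge0.$$
By the Weierstrass approximation theorem, $\varphi=0$ almost everywhere on $I$, and by continuity $\varphi=0$. This contradicts the choice of $\varphi$ and proves Theorem~\ref{main}. \qed

\end{document}
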